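\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ov}{\overline}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\PPI}{\mathbf{PPI}^{+}}
\newcommand{\Ptt}{\mathbf{P}_{22}}

\title[Hereditary paracompactness without large cardinals]
{Hereditary paracompactness of locally compact, hereditarily normal spaces without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54D20, 54D15, 54D45, 54A35; Secondary 03E35}
\keywords{Locally compact, hereditarily normal, paracompact, reflection, Souslin tree, Axiom R}

\begin{document}

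\begin{abstract}
Assuming only the consistency of ZFC, we obtain a model in which a locally compact space is hereditarily paracompact exactly when it is hereditarily normal and includes no copy of $\omega_1$. Earlier proofs used a supercompact cardinal. The main step is a reflection theorem in ZFC, which also answers a question of Larson and Tall about Martin's Axiom.
\end{abstract}

\maketitle

Forcing with a coherent Souslin tree $S$, after an iteration that keeps $S$ Souslin, has produced a number of paracompactness and metrization theorems (\cite{LTo}, \cite{LT1}, \cite{LT2}, \cite{DT1}, \cite{DT2}, \cite{DT3}). From a supercompact cardinal, Larson and Tall \cite{LT2} obtained a model in which locally compact, hereditarily normal spaces with no perfect pre-image of $\omega_1$ are hereditarily paracompact. Dow and Tall \cite{DT3} repaired a lemma quoted in that proof and replaced ``perfect pre-image'' by ``copy''. Their hypothesis, MM$(S)[S]$, also comes from a supercompact. For perfectly normal spaces they were able to do without large cardinals \cite{DT2}.

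In the hereditarily normal case, large cardinals entered twice. Axiom R reduced the problem to spaces of Lindel\"of number $\aleph_1$, and saturation of the non-stationary ideal, together with a strong Chang Conjecture, served to separate closed discrete sets. We eliminate both uses.

\begin{definition}
All spaces are Hausdorff. A space is \textbf{strongly collectionwise Hausdorff} if each closed discrete subspace can be expanded to a discrete family of open sets.
\end{definition}

Since $\omega_1$ is not paracompact, a hereditarily paracompact space includes no copy of it. Consistently, this is the only restriction beyond hereditary normality, and two other properties can take the place of normality.

\begin{theorem}\label{main}
If ZFC is consistent, then it is consistent that the following are equivalent for every locally compact space $X$:
\begin{enumerate}
\item $X$ is hereditarily paracompact;
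\item $X$ is hereditarily normal and includes no copy of $\omega_1$;
\item $X$ is hereditarily countably paracompact and includes no copy of $\omega_1$;
\item $X$ is hereditarily strongly collectionwise Hausdorff and includes no copy of $\omega_1$.
\end{enumerate}
\end{theorem}

The equivalence is thus independent of ZFC, since the Kunen line under CH satisfies (2) but not (1). What replaces Axiom R is a theorem of ZFC.

\begin{definition}
A space \textbf{satisfies $(*)$} if all its open subspaces of Lindel\"of number at most $\aleph_1$ are paracompact.
\end{definition}

\begin{theorem}\label{reflect}
A locally compact, hereditarily strongly collectionwise Hausdorff space satisfying $(*)$ is hereditarily paracompact.
\end{theorem}

This yields a positive answer to the Problem at the end of \cite{LT2}.

\begin{theorem}\label{ma}
Under $\MA$, a locally compact, hereditarily strongly collectionwise Hausdorff space with no perfect pre-image of $\omega_1$ is hereditarily paracompact.
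\end{theorem}

Balogh \cite{B2} reached this conclusion from $\MA$ plus Axiom R, while separating only discrete sets of size $\aleph_1$. Fuchino \cite{Fu} weakened Axiom R in Balogh's theorems to Fodor-type reflection principles, which still require large cardinals.

The following hypotheses will be needed. Recall that $\{y_\alpha:\alpha<\omega_1\}$ is a \emph{free sequence} if each initial segment and the complementary final segment have disjoint closures. Free sequences are discrete subspaces.

\medskip
\noindent$\Ptt$: \emph{If $E\subseteq\omega_1$ is stationary and $\cI$ is a P-ideal of countable subsets of $E$, there is a stationary $E'\subseteq E$ such that either all countable subsets of $E'$ belong to $\cI$, or $E'$ has finite intersection with each member of $\cI$.}

\medskip
\noindent$\PPI$: \emph{Every regular, sequentially compact, non-compact space includes an uncountable free sequence. If it is first countable, it includes a copy of $\omega_1$.}

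\medskip
\noindent$\MA(S)$: \emph{$S$ is a Souslin tree, and $\MA$ holds for the c.c.c.\ partial orders that keep $S$ Souslin.}
\medskip

(The published form of $\PPI$ allows character $\aleph_1$ in the second clause. We do not need that.) We quote one forcing construction.

\begin{lemma}[{\cite[\S4]{DT1}, \cite[\S3 and Theorem 4.1]{T2}}]\label{model}
Assume $V=L$. There are a coherent Souslin tree $S$ and a proper, $\aleph_2$-c.c.\ partial order $\mathbb P$ of size $\aleph_2$ such that $\mathbb P$ forces $\MA(S)$, and $\mathbb P*\check S$ forces $\Ptt$ and $\PPI$.
\end{lemma}

Here $\mathbb P$ is a countable support iteration of length $\omega_2$ of $S$-preserving, $\aleph_2$-p.i.c.\ proper partial orders. The construction requires GCH and diamond principles in the ground model, and these hold in $L$. The stages for $\Ptt$ and $\PPI$ are constructed in \cite{DT1}. That the c.c.c.\ stages can be interleaved with them is recorded in \cite{T2}; only the $\sigma$-centered ones matter here.

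Write $\ell(X)$ for the Lindel\"of number of $X$. For locally compact $X$, this is the least infinite $\lambda$ such that $X$ is a union of $\lambda$ compact sets. We use three standard facts \cite{E} without comment. In a locally compact space, each compact set lies in a $\sigma$-compact open set with compact closure. A locally compact space is paracompact if and only if it can be partitioned into $\sigma$-compact open sets. Hereditary paracompactness need only be checked on open subspaces.

For Theorem \ref{ma} we also quote a result of Balogh.

\begin{lemma}[\cite{B1}]\label{balogh}
Assume $\MA$. Let $X$ be locally compact, with $\ell(X)\le\aleph_1$ and no perfect pre-image of $\omega_1$. If $Y\subseteq X$ has size $\aleph_1$ and meets each compact set in a countable set, then $Y$ is a countable union of closed discrete subsets of $X$.
\end{lemma}

This is the principle $\Sigma'$ of \cite{LT2}, applied in the one-point compactification of $X$, which is countably tight by \cite[Lemma 4]{LT2}.

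Our plan is to show that a failure of paracompactness above $\aleph_1$ always produces the following configuration, and then to exclude it.

\begin{definition}
Let $\kappa$ be regular and uncountable. A \textbf{$\kappa$-obstruction} in $X$ consists of an open set $G\subseteq X$, compact sets $K_\xi\subseteq G$ ($\xi<\kappa$), a stationary set $E\subseteq\kappa$ of ordinals of cofinality $\omega$, and distinct points $x_\alpha\in G$ ($\alpha\in E$), such that $\{x_\alpha:\alpha\in E\}$ is closed discrete in $G$ and
\[
x_\alpha\in\ov{\textstyle\bigcup_{\xi<\alpha}K_\xi}\qquad\text{for all }\alpha\in E.
\]
\end{definition}

An obstruction in an open subspace of $X$ is an obstruction in $X$.

\begin{lemma}\label{scwh}
A hereditarily strongly collectionwise Hausdorff space has no $\kappa$-obstruction for any $\kappa$.
\end{lemma}

\begin{proof}
Expand the points $x_\alpha$ to a family of open sets $O_\alpha$ that is discrete in $G$. Each $O_\alpha$ meets some $K_\xi$ with $\xi<\alpha$. By pressing down, a single compact set $K_\xi\subseteq G$ meets infinitely many $O_\alpha$, which is impossible.
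\end{proof}

Theorem \ref{reflect} is therefore a consequence of:

\begin{theorem}\label{general}
Suppose $X$ is locally compact, satisfies $(*)$, and has no $\kappa$-obstruction for any regular $\kappa\ge\aleph_2$. Then $X$ is hereditarily paracompact.
\end{theorem}

The proof takes three lemmas. The first is in the spirit of \cite{B1} and \cite{B2}.

\begin{lemma}\label{star}
Let $X$ be locally compact and satisfy $(*)$.
\begin{enumerate}
\item[(a)] $X$ is countably tight.
\item[(b)] If $V$ is open and $\sigma$-compact, then $\ov V$ is Lindel\"of and $\ov V\setminus V$ is hereditarily Lindel\"of.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise some compact subspace has uncountable tightness, and so by \cite{A} includes a free sequence $Y=\{y_\alpha:\alpha<\omega_1\}$. The sets $\ov{\{y_\beta:\beta<\alpha\}}$ are compact, strictly increasing, and open in $\ov Y$. Their union $P$ is thus countably compact, not compact, and closed in some open $O\subseteq X$. Cover $P$ by $\aleph_1$ $\sigma$-compact open subsets of $O$. The union of these sets is paracompact by $(*)$, and hence so is $P$, a contradiction.

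(b) If $\ov V$ is not Lindel\"of, recursively choose, for $\alpha<\omega_1$, points $x_\alpha\in\ov V\setminus(V\cup\bigcup_{\beta<\alpha}V_\beta)$ and $\sigma$-compact open sets $V_\alpha\ni x_\alpha$. By $(*)$, the set $W=V\cup\bigcup_{\alpha<\omega_1}V_\alpha$ has a partition into $\sigma$-compact open sets. Only countably many of them meet $V$, so $\ov V\cap W$ is Lindel\"of. It is therefore covered by $V$ and countably many $V_\alpha$. But it contains every $x_\alpha$, a contradiction.

Now let $O$ be any open set. Applying what we just proved to the space $V\cup O$, we see that $\ov V\cap(V\cup O)$ is Lindel\"of. So is its closed subset $(\ov V\setminus V)\cap O$. Thus all open subspaces of $\ov V\setminus V$ are Lindel\"of.
\end{proof}

The next lemma is the reason no reflection axiom is needed. Its proof is the familiar greedy coloring of a countable set mapping, which leaves a stationary free set as soon as $\kappa>\aleph_1$.

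\begin{lemma}\label{free}
Let $X$ be locally compact and countably tight, and let $\kappa\ge\aleph_2$ be regular. Suppose that $K_\xi$ $(\xi<\kappa)$ are compact, that $E\subseteq\kappa$ is a stationary set of ordinals of cofinality $\omega$, and that $x_\alpha\in\ov{\bigcup_{\xi<\alpha}K_\xi}$ $(\alpha\in E)$ are distinct. If each compact set contains only countably many $x_\alpha$, then $X$ has a $\kappa$-obstruction.
\end{lemma}

\begin{proof}
For $\alpha\in E$ choose a countable $a_\alpha\subseteq\alpha$ with $x_\alpha\in\ov{\bigcup_{\xi\in a_\alpha}K_\xi}$, and a $\sigma$-compact open set $O_\alpha\supseteq\{x_\alpha\}\cup\bigcup_{\xi\in a_\alpha}K_\xi$. The set
\[
\Gamma(\alpha)=\{\beta\in E:x_\beta\in O_\alpha\}
\]
is countable. Intersecting $E$ with a club, we may assume that $\Gamma(\alpha)\subseteq\beta$ whenever $\alpha<\beta$ are in $E$.

Recursively color $E$ with $\aleph_1$ colors, giving $\alpha$ a color not used on $\Gamma(\alpha)\cap\alpha$. Since $\kappa>\aleph_1$, some color class $E'$ is stationary. For $\alpha\in E'$ we have $\Gamma(\alpha)\cap E'=\{\alpha\}$. Hence $\{x_\alpha:\alpha\in E'\}$ is closed discrete in $G=\bigcup_{\alpha\in E'}O_\alpha$. Replace by $\emptyset$ each $K_\xi$ not included in $G$. This does not affect the $K_\xi$ with $\xi\in a_\alpha$ and $\alpha\in E'$, so we have a $\kappa$-obstruction.
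\end{proof}

\begin{lemma}\label{hull}
Let $X$ be as in Theorem \ref{general}, and let $\lambda$ be an uncountable cardinal. Every union of $\lambda$ compact subsets of $X$ is included in a clopen set of Lindel\"of number at most $\lambda$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. It suffices to show that $\ell(\ov V)\le\lambda$ whenever $V$ is open and $\ell(V)\le\lambda$. For then we can choose open sets $V_\nu$ ($\nu<\omega_1$) including the given set, with $\ell(V_\nu)\le\lambda$ and $\ov{V_\mu}\subseteq V_\nu$ for $\mu<\nu$. Their union is closed, by countable tightness.

Write $V=\bigcup_{i<\lambda}U_i$, with each $U_i$ open and $\sigma$-compact. If $\cf\lambda>\omega$, countable tightness gives
\[
\ov V=\bigcup_{j<\lambda}\ov{\textstyle\bigcup_{i<j}U_i}.
\]
Each term has Lindel\"of number at most $\lambda$, by Lemma \ref{star}(b) or the inductive hypothesis. So $\ell(\ov V)\le\lambda$.

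Suppose $\cf\lambda=\omega$. By the inductive hypothesis, $V\subseteq W=\bigcup_{n<\omega}W_n$, where each $W_n$ is clopen and $\ell(W_n)<\lambda$. We show that $\ell(\ov W)\le\lambda$. If not, we can recursively choose, for $\alpha<\lambda^+$, points $x_\alpha\in\ov W\setminus(W\cup\bigcup_{\beta<\alpha}O_\beta)$ and $\sigma$-compact open sets $O_\alpha\ni x_\alpha$.

Let $K$ be compact, and let $O\supseteq K$ be open and $\sigma$-compact. Since the $W_n$ are clopen, $O\cap W$ is open and $\sigma$-compact. Every $x_\alpha\in K$ lies in $\ov{O\cap W}\setminus(O\cap W)$, which is hereditarily Lindel\"of by Lemma \ref{star}(b). As the $x_\alpha$ are right-separated, only countably many lie in $K$.

Now cover $W$ by compact sets $K_\xi$ ($\xi<\lambda$), put $K_\xi=\emptyset$ for $\lambda\le\xi<\lambda^+$, and let $E=\{\alpha:\lambda\le\alpha<\lambda^+,\ \cf\alpha=\omega\}$. Lemma \ref{free} produces a $\lambda^+$-obstruction, contrary to hypothesis.
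\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The hypotheses pass to open subspaces, so it is enough to prove that every $X$ satisfying them is paracompact. We use induction on $\kappa=\ell(X)$. The case $\kappa\le\aleph_1$ is given by $(*)$.

\medskip
\emph{Case 1: $\kappa\ge\aleph_2$ is regular.} By Lemma \ref{hull}, $X$ is the union of a continuous increasing chain of open sets $X_\alpha$ ($\alpha<\kappa$) such that $X_0=\emptyset$, $\ell(X_\alpha)<\kappa$, and each $X_{\alpha+1}$ is clopen. By countable tightness, $X_\alpha$ is also closed when $\cf\alpha>\omega$. So
\[
E=\{\alpha<\kappa:X_\alpha\text{ is not closed}\}
\]
consists of ordinals of cofinality $\omega$. Suppose some club is disjoint from $E$; we may add $0$ to it. The sets $X_\beta\setminus X_\alpha$, for consecutive members $\alpha<\beta$ of the club, partition $X$ into clopen sets of Lindel\"of number less than $\kappa$. These are paracompact by induction, and hence so is $X$.

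It remains to show that $E$ cannot be stationary. Suppose it is, and pick $x_\alpha\in\ov{X_\alpha}\setminus X_\alpha$ for $\alpha\in E$. These points are distinct, since $x_\alpha\in X_{\alpha+1}\setminus X_\alpha$.

We claim that a compact set $K$ contains only countably many of them. Otherwise, let $\gamma$ be the supremum of the first $\omega_1$ ordinals $\alpha$ with $x_\alpha\in K$. Then $\cf\gamma=\omega_1$, so $X_\gamma$ is closed and $K\cap X_\gamma$ is compact. Hence $K\cap X_\gamma\subseteq X_\beta$ for some $\beta<\gamma$. But there is an $\alpha$ with $\beta<\alpha<\gamma$ and $x_\alpha\in K$, and then $x_\alpha\in(K\cap X_\gamma)\setminus X_\beta$. This proves the claim.

Write each $X_{\beta+1}$ as a union of fewer than $\kappa$ compact sets, and list all these sets as $K_\xi$ ($\xi<\kappa$). For club many $\alpha$ we have $X_\alpha\subseteq\bigcup_{\xi<\alpha}K_\xi$. Restricting $E$ to that club and applying Lemma \ref{free}, we get a $\kappa$-obstruction, a contradiction.

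\medskip
\emph{Case 2: $\kappa$ is singular.} The argument follows the pattern of Shelah's singular compactness theorem \cite{Sh1}; compare \cite{FJSSU}. Let $\mu=\cf\kappa$, and let $\langle\kappa_\xi:\xi<\mu\rangle$ be a continuous increasing sequence of cardinals, cofinal in $\kappa$, with $\kappa_0\ge\max(\mu,\aleph_1)$. Cover $X$ by compact sets $K_i$ ($i<\kappa$).

By recursion on $n$, simultaneously for all $\xi<\mu$, we choose clopen sets $W^n_\xi$ with $\ell(W^n_\xi)\le\kappa_\xi$, and partitions
\[
\cP^n_\xi=\{P^n_\xi(\nu):\nu<\kappa_\xi\}
\]
of $W^n_\xi$ into $\sigma$-compact open sets, allowing repetitions in the list. We require that $W^0_\xi\supseteq\bigcup_{i<\kappa_\xi}K_i$, that $\cP^n_\xi\subseteq\cP^{n+1}_\xi$, and that $W^{n+1}_\xi$ include
\begin{enumerate}
\item[(i)] $P^n_\eta(\nu)$, for all $\eta<\mu$ and $\nu<\min(\kappa_\xi,\kappa_\eta)$;
\item[(ii)] each member of $\cP^n_{\xi+1}$ that meets $W^n_\xi$.
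\end{enumerate}
At most $\kappa_\xi$ sets occur in (i). The same is true of (ii), because $\ell(W^n_\xi\cap W^n_{\xi+1})\le\kappa_\xi$. So Lemma \ref{hull} provides $W^{n+1}_\xi$, which includes $W^n_\xi$ by (i). The clopen sets $W^0_\xi$ and $W^{n+1}_\xi\setminus W^n_\xi$ are paracompact by induction, so the partitions can be chosen as required.

Put $W_\xi=\bigcup_nW^n_\xi$ and $\cP_\xi=\bigcup_n\cP^n_\xi$. The sets $W_\xi$ cover $X$, and $\cP_\xi$ partitions $W_\xi$. By (i) and the continuity of $\langle\kappa_\xi\rangle$, the chain $\langle W_\xi:\xi<\mu\rangle$ is increasing and continuous. By (ii), each member of $\cP_{\xi+1}$ is included in $W_\xi$ or disjoint from it. Therefore
\[
\cP_0\cup\bigcup_{\xi<\mu}\{P\in\cP_{\xi+1}:P\cap W_\xi=\emptyset\}
\]
partitions $X$ into $\sigma$-compact open sets.
\end{proof}

This also proves Theorem \ref{reflect}. To verify $(*)$ in particular models, we start from a standard observation.

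\begin{lemma}\label{chain}
Let $X$ be locally compact and not paracompact, with $\ell(X)\le\aleph_1$. There are an increasing open cover $\{X_\alpha:\alpha<\omega_1\}$, a stationary $E\subseteq\omega_1$, and distinct points $x_\alpha\in X\setminus X_\alpha$ $(\alpha\in E)$ with the following property. If $\{x_\alpha:\alpha\in E'\}$ is closed discrete for some stationary $E'\subseteq E$, then $X$ has an $\omega_1$-obstruction.
\end{lemma}

\begin{proof}
Cover $X$ by $\sigma$-compact open sets $U_\xi$ ($\xi<\omega_1$) with compact closures $K_\xi$, and let $X_\alpha=\bigcup_{\xi<\alpha}U_\xi$. If $X_\alpha$ were closed for club many $\alpha$, taking differences would partition $X$ into $\sigma$-compact open sets. So the set $E$ of limit ordinals $\alpha$ with $X_\alpha$ not closed is stationary. Pick $x_\alpha\in\ov{X_\alpha}\setminus X_\alpha$, and intersect $E$ with a club so that $x_\alpha\in X_\beta$ for $\alpha<\beta$ in $E$. The last assertion holds with $G=X$.
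\end{proof}

\begin{proof}[Proof of Theorem \ref{ma}]
By Theorem \ref{reflect} it suffices to verify $(*)$. If it fails, apply Lemma \ref{chain} to an open subspace witnessing the failure. Each compact subset of that subspace lies in some $X_\beta$, and so contains only countably many $x_\alpha$. By Lemma \ref{balogh}, the $x_\alpha$ split into countably many sets that are closed discrete in the subspace. One of them has a stationary set of indices. This gives an $\omega_1$-obstruction, contradicting Lemma \ref{scwh}.
\end{proof}

For Theorem \ref{main} we have to exclude obstructions from normal and from countably paracompact spaces. We first reduce the weight, much as in \cite{DT3}.

\begin{lemma}\label{image}
Suppose $X$ is locally compact, $\ell(X)\le\kappa$, and $Y\subseteq X$ has size at most $\kappa$. There is a perfect map, one-to-one on $Y$, from $X$ onto a locally compact space of weight at most $\kappa$.
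\end{lemma}

\begin{proof}
Choose $\kappa$ continuous functions $X\to[0,1]$ with compact supports that separate the points of $Y$ and whose cozero sets cover $X$. They define a continuous map $p$ from the one-point compactification $X\cup\{\infty\}$ to $[0,1]^\kappa$, with $p^{-1}(0)=\{\infty\}$. Its restriction to $X$ is as required.
\end{proof}

Part (a) of the next lemma descends from the work of Fleissner \cite{F} and Watson \cite{W} in $L$. Part (b) adapts the Souslin tree arguments of \cite{LT1}, \cite{DT3} and \cite{MHD}. In particular, it is shown in \cite{DT3} that after forcing with a Souslin tree, locally compact normal spaces with a dense Lindel\"of subspace have countable extent.

\begin{lemma}\label{guess}
Let $X$ be locally compact, and either hereditarily normal or hereditarily countably paracompact. Then $X$ has no $\kappa$-obstruction, provided that either
\begin{enumerate}
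\item[(a)] $\diamondsuit(E)$ holds for each stationary $E\subseteq\kappa$ consisting of ordinals of cofinality $\omega$; or
\item[(b)] $\kappa=\omega_1$, and the universe is a generic extension by a Souslin tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $G$, $K_\xi$, $E$, $x_\alpha$ form a $\kappa$-obstruction. Shrinking $G$, we may assume $\ell(G)\le\kappa$. Apply Lemma \ref{image} to $G$ and $\{x_\alpha:\alpha\in E\}$. Perfect maps preserve normality and countable paracompactness, and they send closed discrete sets to closed discrete sets. Passing to the image, we may thus assume that $G$ is locally compact, is normal or countably paracompact, and has a base $\{B_\eta:\eta<\kappa\}$. Until the end of the proof, closures are taken in $G$.

For $\alpha\in E$ fix a compact neighborhood $N_\alpha$ of $x_\alpha$, and let
\[
R_\alpha=\{\eta<\alpha:B_\eta\cap N_\alpha\ne\emptyset\}.
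\]
For $A\subseteq\kappa\times\omega$, write $A[R_\alpha]=\{n:(\eta,n)\in A\text{ for some }\eta\in R_\alpha\}$. This set depends only on $R_\alpha$ and $A\cap(\alpha\times\omega)$.

\medskip
\noindent\textbf{Claim.} \emph{For each $c:E\to\omega$ there are $A\subseteq\kappa\times\omega$ and a club $C\subseteq\kappa$ such that, for all $\alpha\in E\cap C$, the set $A[R_\alpha]$ is finite and contains $c(\alpha)$.}
\medskip

The sets $Y_n=\{x_\alpha:c(\alpha)=n\}$ form a discrete family of closed sets. There are open sets with
\[
Y_n\subseteq O_n\subseteq\ov{O_n}\subseteq O'_n
\]
such that $\langle O'_n:n<\omega\rangle$ is locally finite. If $G$ is normal, expand the $Y_n$ to a discrete open family and then shrink it. If $G$ is countably paracompact, use twice the fact that a locally finite sequence of closed sets has a locally finite open expansion.

Let $A=\{(\eta,n):B_\eta\subseteq O'_n\}$. Each $N_\alpha$ meets only finitely many $O'_n$, so $A[R_\alpha]$ is finite. For each $\xi$ and $n$, cover the compact set $K_\xi\cap\ov{O_n}$ by finitely many $B_\eta\subseteq O'_n$. Let $C$ be a club such that, if $\xi<\alpha\in C$, all the indices $\eta$ chosen for $\xi$ are less than $\alpha$.

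Suppose $\alpha\in E\cap C$ and $n=c(\alpha)$. The neighborhood $O_n\cap N_\alpha$ of $x_\alpha$ contains a point of some $K_\xi$ with $\xi<\alpha$. That point lies in some $B_\eta\subseteq O'_n$ with $\eta<\alpha$. Then $\eta\in R_\alpha$ and $(\eta,n)\in A$, which proves the Claim.

\medskip
In case (a), let $\langle A_\alpha:\alpha\in E\rangle$ be a $\diamondsuit(E)$-sequence for subsets of $\kappa\times\omega$. Choose $c(\alpha)\notin A_\alpha[R_\alpha]$ whenever the latter set is finite. Take $A$ and $C$ as in the Claim. Any $\alpha\in E\cap C$ with $A\cap(\alpha\times\omega)=A_\alpha$ gives a contradiction.

In case (b), let $S$ be the tree, which we may take to be normal, and let $g$ be the generic branch. Put $R_\delta=\emptyset$ for $\delta\notin E$, and fix names $\dot E$ and $\langle\dot R_\delta:\delta<\omega_1\rangle$. Since $S$ is c.c.c.\ and adds no countable sets of ordinals, we can choose in the ground model countable ordinals $\delta\le\rho(\delta)<\rho'(\delta)$ with the following property. Each node on level $\rho(\delta)$ decides both $\dot R_\delta$ and ``$\delta\in\dot E$'', and has infinitely many extensions on level $\rho'(\delta)$. Also fix, in the ground model, injections $e_\delta$ from level $\rho'(\delta)$ into $\omega$. Let $c(\delta)$ be the value of $e_\delta$ at the node of $g$ on that level.

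Take $A$ and $C$ as in the Claim. By the c.c.c., we may assume $C$ is in the ground model. Let $s\in g$ force that $\dot E$ is stationary and that $\dot A$ and $C$ satisfy the Claim for $\dot c$. Shrink $C$ so that each $\delta\in C$ exceeds the level of $s$, and each node on level $\delta$ decides $\dot A\cap(\delta\times\omega)$.

Since $s$ forces $\dot E\cap C\ne\emptyset$, there are $\delta\in C$ and a node $t$ above $s$ on level $\rho(\delta)$ that forces $\delta\in\dot E$. This $t$ decides $\dot A[\dot R_\delta]$ to be some finite set $F$, and forces $\dot c(\delta)\in F$. But $t$ has an extension $t'$ on level $\rho'(\delta)$ with $e_\delta(t')\notin F$, a contradiction.
\end{proof}

\begin{definition}
A space is \textbf{admissible} if it is locally compact and is hereditarily normal, hereditarily countably paracompact, or hereditarily strongly collectionwise Hausdorff.
\end{definition}

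Locally compact subspaces of admissible spaces are admissible. In an admissible space, every countable closed discrete set has a locally finite open expansion.

\emph{The remaining lemmas take place in the extension of $L$ by the partial order $\mathbb P*\check S$ of Lemma \ref{model}.} Thus $\Ptt$ and $\PPI$ hold.

\begin{lemma}\label{facts}
The bounding number $\mathfrak b$ and the splitting number $\mathfrak s$ exceed $\aleph_1$, and no admissible space has a $\kappa$-obstruction for any $\kappa$.
\end{lemma}

\begin{proof}
Since $\sigma$-centered partial orders keep $S$ Souslin, $\MA(S)$ gives $\mathfrak b,\mathfrak s>\aleph_1$ in the extension by $\mathbb P$. Forcing with $S$ adds no reals and is c.c.c., so any set of $\aleph_1$ reals in the final model is covered by such a set from the extension by $\mathbb P$. Hence both inequalities persist.

By Lemmas \ref{scwh} and \ref{guess}, it remains to check $\diamondsuit(E)$ for regular $\kappa\ge\aleph_2$ and stationary sets $E\subseteq\kappa$ of ordinals of cofinality $\omega$. Counting names gives $2^{\aleph_1}=\aleph_2$. So the case $\kappa=\aleph_2$ follows from Shelah's theorem \cite{Sh2}: if $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then $\diamondsuit(E)$ holds for every stationary $E\subseteq\{\alpha<\lambda^+:\cf\alpha\ne\cf\lambda\}$.

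If $\kappa>\aleph_2$, the forcing has size less than $\kappa$. Then $E$ includes a stationary set $E_0\in L$, namely the set of ordinals forced into $E$ by a suitable single condition. Now $\diamondsuit(E_0)$ holds in $L$ \cite{J}, and it is preserved by forcing of size less than $\kappa$.
\end{proof}

The use of P-ideals below goes back to Eisworth and Nyikos \cite{EN}. Under PFA$(S)[S]$, the hereditarily normal cases of Lemmas \ref{separable} and \ref{last} are due to Todorcevic, Tall and Dow; see \cite{T1} and \cite{DT3}. We give proofs from the weaker hypotheses available here.

\begin{lemma}\label{dichotomy}
Suppose $X$ is admissible, $\ell(X)\le\aleph_1$, $E\subseteq\omega_1$ is stationary, and $x_\alpha$ $(\alpha\in E)$ are distinct points of $X$. There is a stationary $E'\subseteq E$ such that $\{x_\alpha:\alpha\in E'\}$ either is closed discrete or has countably compact closure.
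\end{lemma}

\begin{proof}
Choose compact sets $K_\xi$ ($\xi<\omega_1$) whose interiors cover $X$. Let $\cI$ consist of the countable $I\subseteq E$ such that $\{\alpha\in I:x_\alpha\in K_\xi\}$ is finite for every $\xi$. Since $\mathfrak b>\aleph_1$, this is a P-ideal. Take $E'$ from $\Ptt$, and let $Y=\{x_\alpha:\alpha\in E'\}$.

In the first alternative of $\Ptt$, the set $Y$ meets each $K_\xi$ finitely, so it is closed discrete. In the second, every infinite subset of $Y$ has infinite intersection with some $K_\xi$, and so has a limit point. Suppose then that $\ov Y$ included a countably infinite closed discrete set. Expand it to a locally finite open family, and pick a point of $Y$ in each member. This gives an infinite subset of $Y$ with no limit point, a contradiction.
\end{proof}

\begin{lemma}\label{separable}
Separable admissible spaces are Lindel\"of. Consequently, separable compact admissible spaces are first countable.
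\end{lemma}

\begin{proof}
Let $X$ be separable and admissible. We first show that it has no discrete subspace $Y$ of size $\aleph_1$. Such a $Y$ would be closed discrete in the open set $G=X\setminus(\ov Y\setminus Y)$, which has a dense subset $\{d_n:n<\omega\}$. Put $K_n=\{d_n\}$, put $K_\xi=\emptyset$ for infinite $\xi$, and index $Y$ by the countable limit ordinals. This is an $\omega_1$-obstruction, contrary to Lemma \ref{facts}.

Suppose $X$ is not Lindel\"of. For $\alpha<\omega_1$ choose $\sigma$-compact open sets $V_\alpha$ and points $x_\alpha\in V_\alpha\setminus\bigcup_{\beta<\alpha}V_\beta$. Apply Lemma \ref{dichotomy} in $X'=\bigcup_\alpha V_\alpha$. The first alternative has just been excluded, so uncountably many $x_\alpha$ lie in a countably compact closed subspace $Z$ of $X'$. The cover by the $V_\alpha$ shows that $Z$ is not compact. By Lemma \ref{image}, $Z$ has a locally compact perfect image $Z'$ of weight at most $\aleph_1$, which is again countably compact and not compact.

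As $\mathfrak s>\aleph_1$, each sequence in $Z'$ has a subsequence that is not split by any member of a fixed base of size at most $\aleph_1$. That subsequence converges to any of its cluster points. So $Z'$ is sequentially compact, and by $\PPI$ it includes an uncountable free sequence. Choosing one pre-image of each of its points gives an uncountable discrete subspace of $X$, a contradiction.

Finally, the open subspaces of a separable compact admissible space are separable and admissible, hence Lindel\"of. So points are $G_\delta$'s, and the space is first countable.
\end{proof}

\begin{lemma}\label{last}
An admissible space that includes no copy of $\omega_1$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $X$ be admissible and not paracompact, with $\ell(X)\le\aleph_1$. We find a copy of $\omega_1$ in $X$. Take $X_\alpha$, $E$ and $x_\alpha$ from Lemma \ref{chain}. Since $X$ has no $\omega_1$-obstruction, Lemma \ref{dichotomy} gives a stationary $E'\subseteq E$ such that $Y=\{x_\alpha:\alpha\in E'\}$ has countably compact closure. By Lemma \ref{separable}, the closure of each countable subset of $Y$ is Lindel\"of, hence compact, hence first countable.

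We can therefore choose an increasing sequence $\langle\alpha_\nu:\nu<\omega_1\rangle$ in $E'$ such that
\[
P_\nu=\ov{\{x_{\alpha_\mu}:\mu<\nu\}}\subseteq X_{\alpha_\nu}\qquad\text{for all }\nu<\omega_1.
\]
Let $P=\bigcup_\nu P_\nu$. For $\mu\ge\nu$, the point $x_{\alpha_\mu}$ lies outside the open set $X_{\alpha_\nu}$, so $P\cap X_{\alpha_\nu}=P_\nu$. Thus $P$ is the union of a strictly increasing $\omega_1$-chain of compact, first countable, relatively open sets. It is first countable, sequentially compact and not compact. By $\PPI$, it includes a copy of $\omega_1$.
\end{proof}

Theorem \ref{main} now follows. In ZFC, (1) implies (2), (3) and (4). Conversely, in our model, a locally compact space satisfying (2), (3) or (4) is admissible. It satisfies $(*)$ by Lemma \ref{last} and has no obstructions by Lemma \ref{facts}. By Theorem \ref{general}, it is hereditarily paracompact.\qed

\medskip
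The continuum is $\aleph_2$ in our model. Theorem \ref{general} places no restriction on the continuum, but the iteration of Lemma \ref{model} does.

\begin{problem}
Is the equivalence in Theorem \ref{main} consistent with $2^{\aleph_0}>\aleph_2$?
\end{problem}

\begin{remark}
Our model has the same cardinals as $L$, so $\square_{\omega_1}$ holds there. Hence there is a non-reflecting stationary subset of $\omega_2$ consisting of ordinals of cofinality $\omega$, and Axiom R fails. The usual ladder system space over such a set is locally compact, satisfies $(*)$, and is hereditarily strongly $\aleph_1$-collectionwise Hausdorff, but it is not paracompact. So Theorem \ref{reflect} cannot be proved in ZFC if only discrete sets of size $\aleph_1$ are separated.
\end{remark}

\end{document}
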